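# Level tunnels and the stabilization problem in genus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinstein and Scharlemann asserted that any two genus two Heegaard splittings of a closed orientable 3-manifold become isotopic after one stabilization. Berge and Scharlemann later found a family of pairs that the argument misses, and left the assertion open for that family. We show that the two splittings in such a pair have a common stabilization given by two tunnels lying in a level surface. This proves the Stabilization Conjecture for closed manifolds in genus two. We also answer a question of Moriah, Schleimer and Sedgwick, by exhibiting genus two manifolds with strongly irreducible splittings of arbitrarily large genus.

## 1 Background

Let $\Sigma$ be a Heegaard surface in a closed orientable 3-manifold $M$. Its *stabilization* $\Sigma^+$ is obtained by attaching a tube along an arc parallel into $\Sigma$. It is well defined up to isotopy. By the Reidemeister–Singer theorem, any two Heegaard surfaces of $M$ become isotopic after enough stabilizations.

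**Notation.** We write $\Sigma\sim\Sigma'$ if $\Sigma^+$ and $\Sigma'^+$ are isotopic. This is an equivalence relation. Unless we say otherwise, the sides of a surface are not labelled. A regular neighborhood is denoted by $\eta(\cdot)$.

The Stabilization Conjecture [Ki, Problem 3.89] predicts that $\Sigma\sim\Sigma'$ whenever the two surfaces have the same genus. In large genus it is false [Ba, J1], and Takao [Ta] has a counterexample in genus four. If the sides are labelled, it already fails in genus two [HTT].

For unlabelled surfaces of genus two, the conjecture was for some years regarded as a theorem. Rubinstein and Scharlemann [RS] listed the ways in which a manifold can have two genus two splittings, and one stabilization suffices for every pair on their list. Berge and Scharlemann [BS] then showed that the list omits some pairs of the following kind.

**Definition 1.1.** A simple closed curve on the boundary of a handlebody is *primitive* if it crosses the boundary of some meridian disk exactly once.

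Let $M_0=H_a\cup_F H_b$ be a genus two splitting. Let $\lambda_1,\lambda_2\subset F$ be disjoint curves, each primitive in both handlebodies, and let $M$ be obtained by Dehn surgery on $\lambda_1\cup\lambda_2$. If $\lambda_1$ is pushed into $H_a$ and $\lambda_2$ into $H_b$ before the surgery, then $F$ becomes a Heegaard surface $\Sigma_a$ of $M$. Pushing each curve the other way gives a Heegaard surface $\Sigma_b$. The pair $\Sigma_a,\Sigma_b$ is called *Dehn derived*.

The corrected classification has this consequence.

**Theorem 1.2** [RS, BS]. *Let $M$ be closed, orientable, irreducible and of Heegaard genus two, and let $\Sigma,\Sigma'$ be genus two Heegaard surfaces of $M$. Then either $\Sigma\sim\Sigma'$, or the pair is Dehn derived.*

Some Dehn derived pairs have Hempel distance three, unlike the pairs on the original list. Berge and Scharlemann observe that two stabilizations suffice for a Dehn derived pair. (Johnson's general bound [J2] gives four.) They leave open whether one suffices. We show that it does.

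**Theorem 1.3.** *Any two genus two Heegaard surfaces of a closed orientable 3-manifold become isotopic after a single stabilization.*

There is a resemblance to work of Goda, Scharlemann and Thompson [GST], who compare an unknotting tunnel with a bridge sphere by moving the tunnel into the sphere. We regard $\Sigma_a$ and $\Sigma_b$ as two tunnels for one knot, and show that the tunnel of each can be levelled in the surface of the other. In [GST] the level position is found by thin position. Here it can be found directly, because the exterior of the knot and both tunnels is a solid torus with two level arcs attached. This is the new step, and Theorem 1.2 is used as a quoted result.

Theorem 1.3 says nothing about the splittings of larger genus of a genus two manifold. Moriah, Schleimer and Sedgwick [MSS] note that the known manifolds with strongly irreducible splittings of arbitrarily large genus all have Heegaard genus at least three. They ask whether genus two is possible. A separate short argument, given in Section 5, shows that it is.

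**Theorem 1.4.** *There is a closed orientable 3-manifold of Heegaard genus two which has a strongly irreducible Heegaard splitting of every even genus $g\ge6$.*

## 2 Tunnels that can be levelled

We use the following case of a theorem of Gordon; see also [F].

**Theorem 2.1** [Go]. *If attaching a 2-handle to a handlebody along a curve $m$ gives a handlebody, then $m$ is primitive.*

**Lemma 2.2.** *Let $V\cup_\Sigma W$ be a Heegaard splitting in which $W$ is a handlebody. Let $\gamma\subset W$ be a properly embedded arc whose exterior in $W$ is a handlebody. Then $\gamma$ can be isotoped into $\Sigma$, and $\partial(V\cup\eta(\gamma))$ is isotopic to $\Sigma^+$.*

*Proof.* We recover $W$ from the exterior of $\gamma$ by attaching a 2-handle along a meridian $m$ of $\gamma$. By Theorem 2.1, the exterior has a meridian disk whose boundary crosses $m$ once. This disk extends across $\eta(\gamma)$ to a parallelism between $\gamma$ and an arc of $\Sigma$. A tube along such an arc is a stabilization. ∎

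**Lemma 2.3.** *Let $H$ be a genus two handlebody, and let $N\subset\partial H$ be an annular neighborhood of a primitive curve. Then $H$ is obtained from a collar $N\times[0,1]$ of $N=N\times\{0\}$ by attaching one 1-handle to $N\times\{1\}$.*

*Proof.* Let $D$ be a meridian disk meeting $N$ in one spanning arc. A regular neighborhood of $N\cup D$ in $H$ is a solid torus on which $N$ is longitudinal, so it is a collar of $N$. Its frontier is a single disk, which we may take to lie in $N\times\{1\}$. That disk cuts off a solid torus from $H$, and this solid torus supplies the 1-handle. ∎

The next fact is standard (compare [HTT]). Its proof is the model for Section 3.

**Lemma 2.4.** *If $V\cup_T W$ is a genus one splitting, then some isotopy of the manifold carries $T^+$ to itself and exchanges its sides.*

*Proof.* Write the manifold as $V\cup(T\times[0,1])\cup W$. Choose a disk $\delta\subset T$, and put
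$$U=V\cup(\delta\times[0,1])\cup W.$$
The exterior of $U$ is the product of a punctured torus with an interval, so it is a handlebody. The manifold $U$ is obtained from $V$ by adding one 1-handle, and also from $W$ by adding one 1-handle. By Lemma 2.2, $U$ is isotopic both to the side of $T^+$ containing $V$ and to the side containing $W$. ∎

## 3 A level system for a Dehn derived pair

Take a Dehn derived pair as in Definition 1.1. With $I=[0,1]$, write
$$M_0=H_a\cup(F\times I)\cup H_b,\qquad \partial H_a=F\times\{0\},\quad \partial H_b=F\times\{1\}.$$
Place the surgery curves in the middle level $F\times\{\frac12\}$. Let $N_1,N_2\subset F$ be disjoint annular neighborhoods of $\lambda_1,\lambda_2$, and put
$$R=F-\operatorname{int}N_1,\qquad P=R-\operatorname{int}N_2.$$
Surgery on the core of the solid torus $N_i\times I$ produces a solid torus $T_i$ with the same boundary. Thus
$$M=H_a\cup H_b\cup T_1\cup T_2\cup(P\times I).$$

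Put
$$V_a=H_a\cup T_1,\qquad V_b=H_b\cup T_1.$$
The surface
$$\partial V_a=(R\times\{0\})\cup(\partial N_1\times I)\cup(N_1\times\{1\})$$
is a copy of $F$ passing above $\lambda_1$ and below $\lambda_2$. So it is $\Sigma_a$. In the same way $\partial V_b$ passes below $\lambda_1$ and above $\lambda_2$, so it is $\Sigma_b$. In particular, the exteriors $W_a$ of $V_a$ and $W_b$ of $V_b$ are handlebodies.

Now divide $M$ into
$$U=H_a\cup T_1\cup H_b\qquad\text{and}\qquad U'=T_2\cup(P\times I).$$

**Lemma 3.1.** *$U'$ is a regular neighborhood of the union of $T_2$ with two disjoint arcs in the middle level. In particular, it is a handlebody of genus three.*

*Proof.* A primitive curve is nonseparating. Since $\lambda_1$ does not separate $F$, the surface $R$ is connected, so every component of $P$ meets $\partial N_2$. Since $\lambda_2$ does not separate $F$, every component of $P$ also meets $\partial N_1$. (We allow $\lambda_1$ and $\lambda_2$ to be parallel.)

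Suppose the boundary circles of a compact connected surface are divided into two nonempty sets. Then the surface is obtained from a collar of the first set by attaching bands alone. Applying this to each component of $P$, we see that $R$ is obtained from a slight enlargement of $N_2$ by attaching disjoint bands. As $\chi(R)=-2$, there are exactly two of them.

The product of a band with $I$ is a 1-handle whose core lies in the middle level. These two 1-handles are not affected by the surgery inside $N_2\times I$. ∎

**Proposition 3.2.** *The surface $\partial U$ is isotopic both to $\Sigma_a^+$ and to $\Sigma_b^+$.*

*Proof.* The handlebody $H_b$ meets $V_a$ exactly in the annulus $N_1\times\{1\}$, whose core is primitive in $H_b$. By Lemma 2.3, $H_b$ is a collar of this annulus together with one 1-handle. Absorb the collar into $V_a$. This shows that $U=V_a\cup H_b$ is isotopic to $V_a\cup\eta(\gamma_b)$, where the arc $\gamma_b\subset W_a$ is the core of the 1-handle, extended through the collar.

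The exterior of $\gamma_b$ in $W_a$ is therefore homeomorphic to $U'$, which is a handlebody by Lemma 3.1. By Lemma 2.2, $\gamma_b$ can be levelled in $\Sigma_a$, and $\partial U$ is isotopic to $\Sigma_a^+$.

Since $\lambda_1$ is also primitive in $H_a$, the same argument applies to $U=V_b\cup H_a$. It gives an arc $\gamma_a$ that can be levelled in $\Sigma_b$, and shows that $\partial U$ is isotopic to $\Sigma_b^+$. ∎

**Remark 3.3.** The arcs $\gamma_a$ and $\gamma_b$ are unknotting tunnels for the core of $T_1$, and they define $\Sigma_a$ and $\Sigma_b$ respectively. The isotopy from $\Sigma_a^+$ to $\Sigma_b^+$ matches the two sides that contain $T_1$.

One might instead try to match the sides that contain $H_a$, moving $T_1$ and $T_2$ across the surface one at a time. The difficulty is that $H_a\cup T_1\cup T_2$ need not be a handlebody. The argument above never uses this manifold.

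## 4 Proof of Theorem 1.3

Let $\Sigma,\Sigma'$ be genus two Heegaard surfaces of $M$.

**Case A.** *$M$ has Heegaard genus at most one.*

Then $M$ is $S^3$, $S^1\times S^2$ or a lens space. It has at most one Heegaard surface of each genus, up to isotopy [W, BO].

**Case B.** *$M$ is irreducible and has Heegaard genus two.*

By Theorem 1.2, either $\Sigma\sim\Sigma'$ or the pair is Dehn derived. In the second case $\Sigma\sim\Sigma'$ by Proposition 3.2.

**Case C.** *$M$ is reducible and has Heegaard genus two.*

Fix a sphere $S$ that decomposes $M$ as $M_1\# M_2$, with neither summand $S^3$. The strong Haken theorem [Sc] says that a Heegaard surface can be isotoped to meet a given essential sphere in one circle. So $\Sigma$ and $\Sigma'$ are both connected sums, along $S$, of Heegaard t
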